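\documentclass[10pt]{amsart}
\usepackage[margin=1.175in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}

\title{Exotic diffeomorphisms on $2\CP^2\#10\overline{\CP^2}$ without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu proved that $2\CP^2\#10\overline{\CP^2}$ has an exotic diffeomorphism of infinite order. The known proofs rest on a gluing theorem for families of Seiberg--Witten moduli spaces. We give a short proof that needs no gluing theorem and no Seiberg--Witten invariants of exotic $4$-manifolds. It uses two paths of parameters along which the equations have no solutions, together with the wall-crossing formula.
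\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffeomorphism is \emph{exotic} if it is isotopic to the identity topologically but not smoothly. Ruberman \cite{Rub98} discovered such maps on simply connected closed $4$-manifolds with $b_2^+\ge 4$, by counting solutions of a gauge-theoretic equation along a path of metrics. When $b_2^+=2$ the count depends on the path. Qiu \cite{Qiu} controlled this dependence and obtained the following result, of which we give a simpler proof.

\begin{theorem}\label{thm:main}
There is an exotic diffeomorphism $f$ of $2\CP^2\#10\overline{\CP^2}$. Moreover, $f^k$ is exotic for every integer $k\neq0$.
\end{theorem}

The method is easiest to see in the ordinary case $b_2^+=1$. On a simply connected K\"ahler surface with $p_g=0$, one of the two chambers for the canonical $\mathrm{Spin}^c$-structure contains a parameter with no solutions at all. For the rational elliptic surface $E(1)$, this is the chamber of the zero perturbation. For a Dolgachev surface it is the other chamber. The wall-crossing formula then tells the two surfaces apart (see \cite{FM,OT}). We show that the same argument works after adding a summand $S^2\times S^2$ and one parameter.

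The map $f$ is built as in \cite{Rub98,BK20,Qiu}. One splits off $S^2\times S^2$ in two ways and composes the two associated reflections. Like Baraglia and Tomlin \cite{BT}, who proved the stronger result that the Torelli group surjects onto $\Z^\infty$, we take the complementary summands to be $E(1)$ and a Dolgachev surface. The difference lies in how $f$ is detected. The proofs in \cite{Qiu} and \cite{BT} have three gauge-theoretic steps:
\begin{itemize}
\item choosing chambers on the mapping tori in a way that allows them to be compared;
\item expressing the family invariant of a reflection through the invariant of the other summand, by the gluing construction of \cite{BK20} or, in \cite{BT}, by Tomlin's formula for families Bauer--Furuta invariants;
\item computing the invariants of the summands, for which \cite{Qiu} relies on Szab\'o \cite{Sz}.
\end{itemize}
We replace the first step by one real-valued function $\Theta$ on the set of parameters without solutions. Diffeomorphisms act on its values by isometries of $\R$. The second step is not needed, because there are no solutions to glue. We only have to know that none appear when a small summand is added, and this is a compactness argument, given in full in Lemma~\ref{lem:sum}. The third step becomes an integration by parts. In the end, one reflection acts on $\R$ as the reflection in an integer, and the other as the reflection in a point of $\frac12+\Z$. Their product is a nontrivial translation, which proves both assertions of the theorem.

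Several ingredients have earlier sources. The use of winding numbers in this problem, and of the fact that $c^+$ never vanishes for the relevant class $c$, is due to Qiu. Playing an empty moduli space against wall-crossing goes back to Kronheimer and Mrowka \cite{KM94}, and was done for families by Konno \cite{Kon}. Lemma~\ref{lem:kahler} is a case of Witten's computation on K\"ahler surfaces \cite{Wit}. Lemma~\ref{lem:sum} is a version of the compactness argument behind the vanishing theorem for connected sums \cite{Wit,Sal}. We do not reprove the results of \cite{BT}, or Qiu's general criterion for summands that need not be K\"ahler. For related results obtained by other methods, see \cite{KMT} for $2\CP^2\#n\overline{\CP^2}$ with $n\ge11$, and \cite{KPT} for homotopy $4$-spheres and homotopy $K3$ surfaces.

\subsection{Prerequisite}
Closed $4$-manifolds are smooth, oriented and simply connected, and diffeomorphisms preserve orientation. A characteristic class $c\in H^2(X;\Z)$ then determines a $\mathrm{Spin}^c$-structure. A \emph{parameter} is a pair $p=(g,\eta)$ of a metric and a real $2$-form. The Seiberg--Witten equations for $c$ and $p$ are
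\begin{equation}\label{eq:sw}
D_A\psi=0,\qquad (iF_A+\eta)^+=q(\psi).
\end{equation}
Here $A$ is a unitary connection on the determinant line, so that $[iF_A]=2\pi c$. The real self-dual form $q(\psi)$ is defined by requiring $-iq(\psi)$ to act on positive spinors as $\psi\otimes\psi^*-\frac12|\psi|^2$, with the conventions of \cite{Mor}. We call $p$ \emph{empty} if \eqref{eq:sw} has no solution, reducible or irreducible.

A metric splits $H^2(X;\R)$ as $H^+_g\oplus H^-_g$. Let $w(p)\in H^+_g$ be the self-dual harmonic part of $iF_A+\eta$, which does not depend on $A$. If $\eta$ is closed, then $w(p)=(2\pi c+[\eta])^+$. Reducible solutions exist exactly on the \emph{wall} $\{w=0\}$, so empty parameters lie off the wall.

We orient the spaces $H^+_g$ continuously in $g$. For a diffeomorphism $f$, put $\sgn(f)=1$ or $-1$ according to whether $f^*:H^+_g\to H^+_{f^*g}$ preserves or reverses orientation.

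We take the following three theorems from $4$-manifold topology.
\begin{enumerate}
\item[(T1)] If $M$ has indefinite intersection form, then every isometry of $H^2(M\#(S^2\times S^2);\Z)$ is induced by a diffeomorphism. If $M$ is not spin, then $M\#(S^2\times S^2)\cong M\#\CP^2\#\overline{\CP^2}$ (Wall \cite{Wall}).
\item[(T2)] If $M$ is a simply connected elliptic surface, then $M\#\CP^2$ is diffeomorphic to a connected sum of copies of $\CP^2$ and $\overline{\CP^2}$ (Moishezon \cite{Moi}; see also \cite{Gom}).
\item[(T3)] A diffeomorphism that acts trivially on $H^2(X;\Z)$ is topologically isotopic to the identity (Quinn \cite{Qui}, Perron \cite{Per}; see also \cite{GGHKP}).
\end{enumerate}

\section{Winding number and the lifted angle}\label{sec:angle}

In this section $b_2^+(X)=2$, $b_2^-(X)=10$, and $c\neq0$ is a characteristic class with $c^2=0$. The Dirac operator has complex index $(c^2-\sigma(X))/8=1$, and the moduli space has expected dimension $-1$. Thus a generic parameter is empty. The wall has codimension two, and its complement is path connected.

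Since $H^-_g$ is negative definite, $c$ does not lie in it. So $c^+\ne0$ for every metric, and we can measure angles from $c^+$.

\begin{definition}
For $p=(g,\eta)$ off the wall, $\theta(p)\in\R/\Z$ is the angle from $c^+$ to $w(p)$ in the oriented Euclidean plane $H^+_g$, divided by $2\pi$. The \emph{winding number} $\wind(\gamma)\in\R$ of a path $\gamma$ off the wall is the total change of a continuous lift of $\theta\circ\gamma$ to $\R$.
\end{definition}

If $f^*c=c$, then $f^*$ preserves the set of empty parameters, and
\begin{equation}\label{eq:theta}
\theta(f^*p)=\sgn(f)\,\theta(p).
\end{equation}

Let $\gamma$ be a path off the wall with empty endpoints. After a small generic perturbation fixing the endpoints, the moduli space over $\gamma$ is a finite set of signed points. Let $n(\gamma)\in\Z$ be their signed number. We use two standard facts about this count.
\begin{enumerate}
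\item[(S1)] The number $n(\gamma)$ is independent of the perturbation, is additive under concatenation, and changes sign when $\gamma$ is reversed. It vanishes if $\gamma$ consists of empty parameters. If $f^*c=c$, then $n(f^*\gamma)=\sgn(f)\,n(\gamma)$. See \cite{Rub01,LL}.
\item[(S2)] With a suitable overall sign convention for $n$, every loop $\gamma$ satisfies $n(\gamma)=\wind(\gamma)$.
\end{enumerate}
Statement (S2) is the wall-crossing formula of Li and Liu \cite{LL} (see also \cite[Section 5]{BK22}) for the product family $X\times S^1$, comparing $\gamma$ with a constant loop. It expresses the usual cobordism. A generic disc bounded by $\gamma$ meets the wall $\wind(\gamma)$ times algebraically. The moduli space over the disc is one-dimensional, and each of these reducibles is the end of exactly one arc, because the Dirac index is $1$.

\begin{definition}
Fix an empty parameter $p_0$ and a lift $\theta_0\in\R$ of $\theta(p_0)$. The \emph{lifted angle} of an empty parameter $p$ is
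\[
\Theta(p)=\theta_0+\wind(\gamma)-n(\gamma)\in\R,
\]
where $\gamma$ is any path off the wall from $p_0$ to $p$. By (S1) and (S2), the choice of $\gamma$ does not matter.
\end{definition}

\subsection{Properties of the lifted angle}
Clearly $\Theta\equiv\theta \pmod \Z$. For any path $\gamma$ off the wall between empty parameters $p$ and $p'$ we have
\begin{equation}\label{eq:diff}
\Theta(p')-\Theta(p)=\wind(\gamma)-n(\gamma).
\end{equation}
In particular, $\Theta$ is continuous along paths of empty parameters.

\begin{lemma}\label{lem:action}
For every diffeomorphism $f$ with $f^*c=c$ there is an integer $\tau(f)$ such that
\[
\Theta(f^*p)=\sgn(f)\,\Theta(p)+\tau(f)\qquad\text{for all empty }p.
\]
If $f$ is smoothly isotopic to the identity, then $\Theta(f^*p)=\Theta(p)$.
\end{lemma}

\begin{proof}
Replacing $\gamma$ by $f^*\gamma$ multiplies the right side of \eqref{eq:diff} by $\sgn(f)$. Hence $\Theta(f^*p)-\sgn(f)\Theta(p)$ does not depend on $p$. It is an integer by \eqref{eq:theta}. If $f_t$ is an isotopy from the identity to $f$, then $f_t^*p$ is a path of empty parameters. Along it $\theta$ is constant by \eqref{eq:theta}, so $\Theta$ is constant too.
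\end{proof}

\begin{lemma}\label{lem:parity}
Let $r$ be a diffeomorphism with $r^*c=c$ and $\sgn(r)=-1$. Let $(g_t,\eta)$ be a path of empty parameters from $p$ to $r^*p$. Suppose that $\eta$ is closed and that $v=2\pi c+[\eta]$ has $v^2>0$. Then $\tau(r)$ is even if $v\cdot c>0$, and odd if $v\cdot c<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:action}, the values of $\Theta$ at the two ends of the path have average $\tau(r)/2$. So $\Theta(g_t,\eta)=\tau(r)/2$ for some $t$. For this metric $v^+=\lambda c^+$, where $\lambda>0$ if $\tau(r)$ is even and $\lambda<0$ if $\tau(r)$ is odd. Then $v-\lambda c\in H^-_{g_t}$, so
\[
0\ge(v-\lambda c)^2=v^2-2\lambda\,v\cdot c.
\]
As $v^2>0$, the numbers $\lambda$ and $v\cdot c$ have the same sign.
\end{proof}

\section{Proof of the main theorem}

To apply Lemma~\ref{lem:parity} we need paths of empty parameters. We first find one empty parameter on a K\"ahler surface, and then carry it over to the connected sum with $S^2\times S^2$.

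\begin{lemma}\label{lem:kahler}
Let $(M,g,\omega)$ be a simply connected compact K\"ahler surface with $p_g=0$, and let $c=c_1(M)$. There is a closed form $\eta$ with $2\pi c+[\eta]=[\omega]$ such that $(g,\eta)$ is empty.
\end{lemma}

\begin{proof}
Let $A_0$ be the Chern connection on $K_M^{-1}$, and take $\eta=\omega-iF_{A_0}$. Write $A=A_0+2a$, $\psi=(\alpha,\beta)\in\Omega^{0,0}\oplus\Omega^{0,2}$ and $\db_a=\db+a^{0,1}$. The equations \eqref{eq:sw} become \cite[Chapter 7]{Mor}
\[
\db_a\alpha+\db_a^*\beta=0,\qquad
\db a^{0,1}=\tfrac14\bar\alpha\beta,\qquad
(2i\,da+\omega)\wedge\omega=\tfrac14(|\beta|^2-|\alpha|^2)\,\omega^2 .
\]
Suppose they have a solution. Apply $\db_a$ to the first equation, use the second, and pair with $\beta$. This gives $\frac14\|\bar\alpha\beta\|_{L^2}^2+\|\db_a^*\beta\|_{L^2}^2=0$. Hence $\db a^{0,1}=0$ and $\db_a^*\beta=0$.

Since $H^{0,1}(M)=0$, we have $a^{0,1}=\db u$ for a function $u$, and $\db_a=e^{-u}\db e^u$. Since $H^{0,2}(M)=0$, the operator $\db:\Omega^{0,1}\to\Omega^{0,2}$ is onto, and therefore so is $\db_a$. Its adjoint is then injective, so $\beta=0$. Integrating the third equation gives $\int\omega^2=-\frac14\int|\alpha|^2\omega^2$, which is impossible.
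\end{proof}

We regard $H^2(M)$ as a summand of $H^2(M\#(S^2\times S^2))$. Characteristic classes of $M$ remain characteristic there.

\begin{lemma}\label{lem:sum}
Let $(g,\eta)$ be an empty parameter for a class $c$ on $M$, with $\eta$ closed and $g$ flat near some point. Then $M\#(S^2\times S^2)$ has
\begin{itemize}
\item a diffeomorphism $r$ acting as $1$ on $H^2(M)$ and as $-1$ on $H^2(S^2\times S^2)$, and
\item a path $(g_t,\eta')$ of empty parameters for $c$, from some $p$ to $r^*p$, with $\eta'$ closed and $[\eta']=[\eta]$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction.} The product of two reflections of $S^2$ preserves the orientation of $S^2\times S^2$ and acts as $-1$ on $H^2$. Isotope it to be the identity on a ball, and remove a smaller open ball. We get a diffeomorphism $\rho$ of a compact manifold $N$, equal to the identity on a collar of $\partial N$. Choose a metric $h_0$ on $N$ that makes this collar the Euclidean shell $\frac12<|x|\le1$, and put $h_t=(1-t)h_0+t\rho^*h_0$ for $t\in[0,1]$.

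Take Euclidean coordinates $x$ on a flat ball in $M$, and let $B_\eps=\{|x|<\eps\}$. Replacing $B_\eps$ by $(N,\eps^2h_t)$ gives a metric $g_t$ on $M\#(S^2\times S^2)$. Extend $\rho$ by the identity to get $r$. Then $g_1=r^*g_0$.

Let $\chi=\chi_0(|x|/\eps)$, where $\chi_0$ is a fixed cutoff function that is $0$ near $[0,1]$ and $1$ on $[2,\infty)$. Thus $\chi=1$ outside $B_{2\eps}$. On the flat ball write $\eta=d\xi$ with $\xi=O(|x|)$. Let $\eta'$ be $\eta$ outside $B_{2\eps}$, $d(\chi\xi)$ on the shell $S_\eps=\{\eps\le|x|\le2\eps\}$, and $0$ on $N$. This form is closed, $r$-invariant and bounded independently of $\eps$, and $[\eta']=[\eta]$.

We claim that for small $\eps$ all the parameters $(g_t,\eta')$ are empty. Suppose instead that there are solutions $(A,\psi)$ for a sequence of pairs $(\eps,t)$ with $\eps\to0$. We will produce a solution on $M$. Below, ``bounded'' means bounded along this sequence.

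\smallskip
\emph{Bounds.} In dimension four the $L^2$ norm of the scalar curvature $s$ is scale invariant, so it is bounded for the metrics $g_t$. The Weitzenb\"ock formula and \eqref{eq:sw} give
\[
\int|\nabla_A\psi|^2+\tfrac14|\psi|^4\le C\int(|s|+|\eta'|)\,|\psi|^2\le C'\|\psi\|_{L^4}^2 .
\]
So $\|\psi\|_{L^4}$ and $\|\nabla_A\psi\|_{L^2}$ are bounded. Hence so are $\|F_A^+\|_{L^2}$ and $\|F_A\|_{L^2}^2=2\|F_A^+\|_{L^2}^2-4\pi^2c^2$.

\smallskip
\emph{Cutting off.} Identify the two $\mathrm{Spin}^c$-structures over $M\setminus B_\eps$, and write $A=A_0+2a$ there, with $A_0$ a fixed connection over $M$. Then $\|da\|_{L^2}$ is bounded. Since $H^1(S_\eps;\R)=0$, there is an imaginary function $u$ on $S_\eps$ with
\[
\|a-du\|_{L^4(S_\eps)}\le C\|da\|_{L^2(S_\eps)} .
\]
This is the standard estimate for the gauge in which $a-du$ is coclosed and has no normal component on the boundary \cite[Section 5.1]{KM07}. Both norms are scale invariant, so $C$ does not depend on $\eps$. After extending $u$ and changing gauge by $e^u$, we may assume that $\|a\|_{L^4(S_\eps)}$ is bounded.

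Extend $b=\chi a$ and $\phi=\chi\psi$ by zero to $M$. The pair $(A_0+2b,\phi)$ solves the equations for $(g,\eta)$ outside $B_{2\eps}$, and
\[
db=\chi\,da+d\chi\wedge a,\qquad
\nabla_{A_0+2b}\,\phi=\chi\nabla_A\psi+d\chi\otimes\psi-\chi(1-\chi)\,a\otimes\psi .
\]
The norm $\|d\chi\|_{L^4}$ does not depend on $\eps$, so both expressions are bounded in $L^2(M)$ by H\"older's inequality. Now change gauge on $M$ so that $d^*b=0$. As $b_1(M)=0$, the forms $b$ are bounded in $L^2_1\subset L^4$. Since $\phi$ is bounded in $L^4$, it follows that $\phi$ is bounded in $L^2_1$ too.

\smallskip
\emph{The limit.} A subsequence converges weakly in $L^2_1$ and strongly in $L^2$, to a pair that we again call $(b,\phi)$. The linear terms of the equations converge weakly, and the quadratic terms converge in $L^1$. So the limit has $d^*b=0$ and solves the equations for $(g,\eta)$ away from the point $x=0$. Every term is an $L^2$ function on $M$, so the equations hold almost everywhere on $M$.

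It remains to see that the limit is smooth. Write $b=b'+b''$ with $b'$ smooth and $b''$ small in $L^4$. The Dirac equation reads
\[
(D_{A_0}+i+b''\cdot)\,\phi=(i-b'\cdot)\,\phi\in L^4 .
\]
On the full spinor bundle $D_{A_0}$ is self-adjoint, so $D_{A_0}+i:L^m_1\to L^m$ is invertible for $m=2,3$. By the embeddings $L^2_1\subset L^4$ and $L^3_1\subset L^{12}$, multiplication by $b''$ is a small perturbation in both cases. Hence $\phi\in L^3_1\subset L^{12}$. The curvature equation now gives $b\in L^6_1\subset C^0$, and then the Dirac equation gives $\phi\in L^6_1$. The spaces $L^6_k$ with $k\ge1$ are algebras, so elliptic regularity shows inductively that $(b,\phi)$ is smooth. This contradicts the emptiness of $(g,\eta)$.
\end{proof}

We can now compare two reflections.

\begin{theorem}\label{thm:criterion}
Let $(M_1,\omega_1)$ and $(M_2,\omega_2)$ be simply connected compact K\"ahler surfaces with $p_g=0$ and $c_1^2=0$. Assume the following:
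\begin{enumerate}
\item[1)] $c_1(M_1)\cdot[\omega_1]>0$ and $c_1(M_2)\cdot[\omega_2]<0$;
\item[2)] $c_1(M_1)$ and $c_1(M_2)$ are primitive;
\item[3)] $M_1\#(S^2\times S^2)$ and $M_2\#(S^2\times S^2)$ are diffeomorphic.
\end{enumerate}
Then $X=M_1\#(S^2\times S^2)$ has an exotic diffeomorphism.
\end{theorem}

\begin{proof}
By Noether's formula, $b_2^+(M_j)=1$ and $b_2^-(M_j)=9$. So Section~\ref{sec:angle} applies to $X$ and $c=c_1(M_1)$.

Since $c_1(M_j)$ is primitive, there is a class $y$ with $c_1(M_j)\cdot y=1$. Its square is odd, and after adding a multiple of $c_1(M_j)$ we have $y^2=1$. The span of $c_1(M_j)$ and $y$ is unimodular of signature $(1,1)$. Its orthogonal complement is unimodular, negative definite of rank $8$, and even, so it is $-E_8$. Hence some isometry $H^2(M_2;\Z)\to H^2(M_1;\Z)$ takes $c_1(M_2)$ to $c_1(M_1)$. By 3) and (T1), its direct sum with the identity of $H^2(S^2\times S^2)$ is induced by a diffeomorphism $X\to M_2\#(S^2\times S^2)$. We use this diffeomorphism to identify the two manifolds.

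We may assume that each K\"ahler metric is flat near a point, without changing $[\omega_j]$. Indeed, in suitable coordinates $\omega_j=\frac i2\partial\db(|z|^2+\varphi)$ with $\varphi=O(|z|^3)$. Replacing $\varphi$ by $\chi_0(|z|/\delta)\varphi$ changes $\omega_j$ by an exact $(1,1)$-form of size $O(\delta)$.

Apply Lemmas~\ref{lem:kahler} and~\ref{lem:sum} to $M_1$ and to $M_2$. We obtain diffeomorphisms $r_1$ and $r_2$ of $X$ that induce the same involution of $H^2(X;\Z)$. This involution fixes $c$. It also fixes a positive class in $H^2(M_1)$ and negates a positive class in $H^2(S^2\times S^2)$, so $\sgn(r_j)=-1$. Each $r_j$ comes with a path as in Lemma~\ref{lem:parity}, with $v=[\omega_j]$. By 1), $\tau(r_1)$ is even and $\tau(r_2)$ is odd.

Put $f=r_1\circ r_2$. It acts trivially on $H^2(X;\Z)$, so it is topologically isotopic to the identity by (T3). On the other hand, for every empty $p$,
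\begin{equation}\label{eq:translate}
\Theta(f^*p)=\tau(r_2)-\Theta(r_1^*p)=\Theta(p)+\tau(r_2)-\tau(r_1).
\end{equation}
The integer $\tau(r_2)-\tau(r_1)$ is odd, so by Lemma~\ref{lem:action} $f$ is not smoothly isotopic to the identity.
\end{proof}

\begin{corollary}\label{cor:main}
The manifold $2\CP^2\#10\overline{\CP^2}$ has an exotic diffeomorphism.
\end{corollary}

\begin{proof}
Let $M_1=E(1)$ be the blow-up of $\CP^2$ at the base points of a generic pencil of cubics. Let $M_2=E(1)_{2,3}$ be the Dolgachev surface, obtained from it by logarithmic transformations of orders $2$ and $3$ on smooth fibers. Both are simply connected K\"ahler surfaces with $p_g=0$ (see \cite{BHPV,GS}). On either surface let $T$ be the class of a regular fiber. The reduced multiple fibers of $M_2$ have classes $T/2$ and $T/3$, and the canonical bundle formula gives
\[
K_{M_1}=-T,\qquad K_{M_2}=-T+\tfrac12T+\tfrac23T=\tfrac16T.
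\]
Since $T^2=0$ and $T$ has positive area, $c_1^2=0$ and 1) holds.

The class $K_{M_1}$ is primitive because $M_1$ has a section. The same property of $K_{M_2}$ is classical, and can be seen as follows. If $K_{M_2}=mL$ with $m\ge2$, then Riemann--Roch shows that $L$ or $(m-1)L$ is effective. An effective divisor orthogonal to $T$ is a sum of reduced fibers, so its area is at least that of $T/3$. But $L$ and $(m-1)L$ have smaller area than $T/6$. So 2) holds.

Neither surface is spin. By (T1) and (T2), both $M_j\#(S^2\times S^2)$ are diffeomorphic to $2\CP^2\#10\overline{\CP^2}$, which gives 3).
\end{proof}

\section{The order of the exotic diffeomorphism}

Since $\Theta$ is real-valued, the order of $f$ can be read off from the same computation.

\begin{prop}\label{prop:order}
Let $f$ be the diffeomorphism constructed in Theorem~\ref{thm:criterion}. Then $f^k$ is exotic for every $k\neq0$.
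\end{prop}

\begin{proof}
Every power of $f$ is topologically isotopic to the identity. Iterating \eqref{eq:translate} gives
\[
\Theta\big((f^k)^*p\big)-\Theta(p)=k\,\big(\tau(r_2)-\tau(r_1)\big)\neq0 .
\]
By Lemma~\ref{lem:action}, $f^k$ is not smoothly isotopic to the identity.
\end{proof}

Together with Corollary~\ref{cor:main}, this proves Theorem~\ref{thm:main}.

\end{document}
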